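\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\td}{\tilde}
\newcommand{\eps}{\epsilon}
\newcommand{\rate}{\tau_{\mathrm{r}}}
\newcommand{\bth}{\bar{\theta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{How Many Units Benefit? Sharp Bounds Given Kendall's Tau\\ and the Individual-Level Meaning of Regressions With Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regression with ranked outcomes compares distributions and does not reveal how many individuals gain from the treatment. That share is point identified under rank invariance, while without assumptions it is only known to lie between the Makarov bounds. Heckman, Smith, and Clements (1997) proposed to index the intermediate cases by Kendall's tau between the potential outcomes. In this paper, we solve the resulting identification problem. For all continuous marginals and every value of Kendall's tau, we give an explicit formula for the identified set of the share who benefit, and hence of the distribution function of the treatment effect at any point. The key step is to average Makarov bounds over a sliding window of quantiles. When Kendall's tau is only bounded below, the sharp lower bound extends to arbitrary marginals and to covariates. We then determine how many winners are guaranteed by the coefficients of ordinary least squares (OLS), two-stage least squares (2SLS), difference-in-differences (DiD), and regression discontinuity designs (RDD) applied to ranks.
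\end{abstract}

\section{Introduction}
Test scores and incomes often enter regressions as percentile ranks. \citet{krueger1999} reports that small kindergarten classes raise scores by about five percentile points, and \citet{chetty2020} report a slope of $0.35$ between the income ranks of parents and children. \citet{lei2024} showed that, under random assignment, such coefficients are built from the rank average treatment effect (rank-ATE), which compares the treated outcome of one unit with the control outcome of another. That paper closes with the quantity that compares a unit with itself, namely the share of units who benefit. The two can point in opposite directions \citep{hand1992,fay2018}.

What the data say about this share depends on how much the treatment reorders the units. If it reorders nobody, which is known as rank invariance, the share is point identified. If the reordering is unrestricted, the sharp bounds are those of \citet{makarov1982} and \citet{ruschendorf1982}; see \citet{fan2010}. The two answers are far apart. For a normal outcome shifted by half a standard deviation, everybody benefits under rank invariance, whereas the Makarov lower bound is $20\%$. \citet{heckman1997} proposed to measure the departure from rank invariance by Kendall's tau between the potential outcomes, and explored its implications by sampling couplings with a given tau. This raises a basic question: \emph{given the two marginal distributions and Kendall's tau, which values can the share who benefit take?}

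To our knowledge, the question has remained open. The closest results are those of \citet{fan2009} for treatment effects and \citet{kaas2009} for sums of risks. They insert the pointwise envelope of all copulas with a given tau \citep{nelsen2001} into the inequalities of \citet{williamson1990}. The resulting bounds are valid. However, the envelope that matters for treatment effects is the Fr\'echet upper bound whenever tau is nonnegative, so this method returns the Makarov bounds even when tau equals one. \citet{bernard2023} and \citet{devecchi2024} give conditions under which a dependence constraint has little effect on worst-case tail risk. Other work restricts the joint distribution in different ways: stochastic increasingness and related orders \citep{frandsen2021,mandel2026}, a rank-invariant subpopulation \citep{masten2020}, monotone response \citep{cote2026}, or a specified family of couplings \citep{chaoge2026,liang2026}.

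In this paper, we answer the question. Let $F_1$ and $F_0$ be the distribution functions of the treated and control outcomes. If Kendall's tau is at least $\kappa$, the smallest possible share who benefit is
\begin{equation}\label{eq:intro}
\sup_{c>0}\frac{1}{c}\left\{\int_{-c}^{1}\sup_{t\in\R}\big(\min\{F_0(t),z+c\}-\max\{F_1(t),z\}\big)_{+}\,dz-\frac{1-\kappa}{4}\right\}.
\end{equation}
The integrand is a Makarov bound for the units between the quantiles $z$ and $z+c$. Narrow windows recover rank invariance and wide windows recover the Makarov bound. In the normal example, \eqref{eq:intro} is $72\%$ at $\kappa=0.9$ and $56\%$ at $\kappa=0.8$. When tau is known exactly, there is one further restriction on each side, given by a trimmed rank-ATE. We prove that these restrictions describe the identified set completely (Theorem \ref{thm:set}). No shape or dominance condition is imposed on the marginals. The same theorem gives best-possible tail bounds for a sum of two risks with given marginals and Kendall's tau.

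We then ask what can be concluded from a regression coefficient alone. Let $p$ be the share who benefit and $\theta=(1-\kappa)/2$ the share of pairs whose order is reversed.
\begin{itemize}
\item (OLS) A rank-ATE of $\beta\ge0$ guarantees $p\ge\max\{\sqrt{(2\beta-\theta)_+},\,1-\sqrt{1-2\beta}\}$, and nothing more. With a randomized continuous treatment, the rank-rank slope exceeds a weighted share of winners by at most half the weighted share of reversed pairs.
\item (2SLS) The coefficient on pooled ranks gives a sharp lower bound on the share of compliers who benefit, although it is not the rank-ATE for compliers.
\item (DiD and RDD) The coefficient on pooled ranks is itself the best lower bound it can supply on the share who benefit, among the treated and at the cutoff respectively.
\end{itemize}
All proofs are in Appendix \ref{app:proofs}.

\subsection{Notation and preliminaries}
Let $Y(1)$ and $Y(0)$ be the potential outcomes, with distribution functions $F_1,F_0$ and left-continuous quantile functions $Q_1,Q_0$. A \emph{coupling} is a joint distribution with these marginals. A randomized experiment identifies the marginals and is compatible with every coupling. Let $(\td Y(1),\td Y(0))$ be an independent copy of $(Y(1),Y(0))$. We define the \emph{share of winners} and the \emph{reversal rate} by
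\[p=\P(Y(1)>Y(0)),\qquad \theta=\P\big((Y(1)-\td Y(1))(Y(0)-\td Y(0))<0\big).\]
For continuous marginals, Kendall's tau is $\kappa=1-2\theta$. Rank invariance is the case $\theta=0$. The rank-ATE is $\rate(F_1,F_0)=\P(Y(1)\ge\td Y(0))-1/2$. Write
\[\Delta(t)=F_0(t)-F_1(t),\qquad D=\sup_t\Delta(t).\]
Since $\Delta(t)\le\P(Y(0)\le t<Y(1))$, every coupling satisfies $p\ge D$, which is the Makarov lower bound. For continuous marginals,
\begin{equation}\label{eq:rate}
\rate(F_1,F_0)=\int\Delta\,dF_0=\int\Delta\,dF_1.
\end{equation}
We use $\wedge$ and $\vee$ for minimum and maximum, and set $x_+=x\vee0$ and $x_-=(-x)\vee0$.

\section{Makarov bounds on sliding windows}\label{sec:window}
The marginals are arbitrary in this section. For $s,r\in\R$, let
\begin{equation}\label{eq:G}
G(s,r)=\sup_{t\in\R}\big(F_0(t)\wedge r-F_1(t)\vee s\big)_+ .
\end{equation}
This is the longest overlap between the window $[s,r]$ and one of the intervals $[F_1(t),F_0(t)]$. If $0\le s<r\le1$, then $G(s,r)/(r-s)$ is the Makarov lower bound for the two distributions trimmed to the quantiles between $s$ and $r$. For a width $c>0$, we define the \emph{window function}
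\begin{equation}\label{eq:Gamma}
\Gamma(c)=\Gamma(c;F_1,F_0)=\int_{-c}^{1}G(z,z+c)\,dz.
\end{equation}
It depends on the marginals only. Our first result shows that it gives the exact trade-off between winners and reversals.

\begin{theorem}\label{thm:duality}
For any $F_1,F_0$ and any $c>0$,
\[\min_{\mathrm{couplings}}\left\{c\,p+\frac{\theta}{2}\right\}=\Gamma(c).\]
\end{theorem}

The reversal rate is quadratic in the coupling, so this is not a linear transport problem. We first bound $\theta$ below by the mean absolute change in rank, as in \citet{diaconis1977}. That inequality is tight for permutations made of two increasing sequences \citep[see also][]{petersen2015}. The main step is to construct an optimal coupling of this kind, in which the winners keep their order among themselves and so do the others. The densities of the winners' ranks can be read off the derivative of $z\mapsto G(z,z+c)$; see \eqref{eq:densities}.

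The window function has the following properties.
\begin{itemize}
\item (Concavity) $\Gamma$ is concave, by Theorem \ref{thm:duality}.
\item (Wide windows) $\Gamma(c)=\Gamma(1)+(c-1)D$ for $c\ge1$, because the additional windows all contain $[0,1]$.
\item (Stability) If $\|F_1-F_1'\|_\infty+\|F_0-F_0'\|_\infty\le\eps$, then $G$ changes by at most $\eps$, so
\begin{equation}\label{eq:stability}
|\Gamma(c;F_1,F_0)-\Gamma(c;F_1',F_0')|\le(1+c)\eps.
\end{equation}
\end{itemize}
In leading cases it is a truncated version of the rank-ATE \eqref{eq:rate}.

\begin{example}\label{ex:peak}
Suppose the marginals are continuous and $\Delta$ is first nondecreasing and then nonincreasing. This holds when $F_1$ dominates $F_0$ in likelihood ratio. Then
\begin{equation}\label{eq:peak}
\Gamma(c)=\begin{cases}\int(\Delta\wedge c)\,dF_1+c^2/2,&c\le D,\\ \rate(F_1,F_0)-D^2/2+cD,&c\ge D.\end{cases}
\end{equation}
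\end{example}

\begin{example}\label{ex:uniform}
If $F_0$ is uniform on $[0,1]$ and $F_1$ is uniform on $[d,1+d]$ with $0<d<1$, then \eqref{eq:peak} gives $\Gamma(c)=\min\{c,\;cd+d(1-d)\}$.
\end{example}

\section{Sharp bounds with a binary treatment}\label{sec:binary}
\subsection{Bounded departures from rank invariance}
Suppose that the treatment reverses at most a fraction $\bth\ge0$ of all pairs. Define
\begin{equation}\label{eq:L}
L(\bth)=L(\bth;F_1,F_0)=\sup_{c>0}\frac{\Gamma(c;F_1,F_0)-\bth/2}{c}.
\end{equation}

\begin{theorem}\label{thm:lower}
For any $F_1,F_0$ and $\bth\ge0$, among couplings with $\theta\le\bth$,
\[\min\,\P(Y(1)>Y(0))=L(\bth;F_1,F_0),\qquad \max\,\P(Y(1)\ge Y(0))=1-L(\bth;F_0,F_1).\]
\end{theorem}

The theorem covers discrete, ordinal, and zero-inflated outcomes. The function $L$ is a supremum of decreasing affine functions and takes values in $[0,1]$. It is therefore convex, nonincreasing, and continuous on $[0,\infty)$. Its value at zero is the share of winners under rank invariance. Since $\Gamma(c)-cD$ is concave and constant for $c\ge1$, it is maximized at $c=1$. Hence
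\begin{equation}\label{eq:breakdown}
L(\bth)>D\quad\Longleftrightarrow\quad\bth<2(\Gamma(1)-D).
\end{equation}
This says exactly when a restriction on reversals improves the Makarov bound.

\begin{example}\label{ex:normal}
In Example \ref{ex:uniform}, $L(\bth)=\max\{1-\bth/(2d),d\}$. In Example \ref{ex:peak}, the threshold in \eqref{eq:breakdown} is $2\rate(F_1,F_0)-D^2$. For $F_0=N(0,1)$ and $F_1=N(0.5,1)$, \eqref{eq:peak} gives the following rounded values.
\begin{center}\upshape
\begin{tabular}{lccccc}
\hline
Lower bound on Kendall's tau & $1$ & $0.9$ & $0.8$ & $0.758$ & $\le0.525$\\
Sharp lower bound on $p$ & $1$ & $0.72$ & $0.56$ & $0.50$ & $0.20$\\
\hline
\end{tabular}
\end{center}
A Gaussian copula with $\kappa=0.8$ has $p>0.94$. A sensitivity analysis confined to that family would thus greatly overstate what the rank correlation guarantees.
\end{example}

\subsection{The identified set for a given Kendall's tau}
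We now fix the reversal rate exactly, as in \citet{heckman1997}.

\begin{assumption}\label{as:cont}
$F_1$ and $F_0$ are continuous.
\end{assumption}

We call $(q,\theta_0)\in[0,1]^2$ \emph{attainable} if some coupling has $\theta=\theta_0$ and
\begin{equation}\label{eq:attainable}
\P(Y(1)>Y(0))\le q\le\P(Y(1)\ge Y(0)).
\end{equation}
That is, units with a zero effect may be counted on either side. The theorem below shows that this convention amounts to taking a closure.

Too many reversals also force some units to win. To quantify this, let
\[\Lambda(q)=\Lambda(q;F_1,F_0)=\int_q^1\int_0^{1-q}I\big(Q_1(v)>Q_0(u)\big)\,dv\,du .\]
For $q<1$, $\Lambda(q)/(1-q)^2-1/2$ is the rank-ATE after the top fraction $q$ of the treated outcomes and the bottom fraction $q$ of the control outcomes have been removed. The function $\Lambda$ is continuous and nonincreasing, with $\Lambda(1)=0$. Define
\[\underline p(\theta_0;F_1,F_0)=L(\theta_0;F_1,F_0)\ \vee\ \min\big\{q\in[0,1]:2\Lambda(q;F_1,F_0)\le1-\theta_0\big\}.\]
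The following is our main result.

\begin{theorem}\label{thm:set}
Under Assumption \ref{as:cont}, $(q,\theta_0)\in[0,1]^2$ is attainable if and only if
\begin{equation}\label{eq:set}
\underline p(\theta_0;F_1,F_0)\le q\le1-\underline p(\theta_0;F_0,F_1).
\end{equation}
Moreover, the set of attainable pairs is the closure of the set of pairs $(p,\theta)$ generated by couplings with $\P(Y(1)=Y(0))=0$.
\end{theorem}

Subtracting $1/2$ gives the sharp bounds on the individual-level estimand $\P(Y(1)\ge Y(0))-1/2$ of \citet[Section 6.1]{lei2024}. Since a shift of one outcome does not change $\theta$, replacing $F_1(t)$ by $F_1(t+\delta)$ gives the sharp bounds on $\P(Y(1)-Y(0)>\delta)$ for each $\delta$.

\begin{example}
If $F_1=F_0$, then $L=0$ and $\Lambda(q)=(1-2q)_+^2/2$. The identified set is $|q-1/2|\le\sqrt{1-\theta_0}/2$.
\end{example}

\begin{example}
Let $A$ and $B$ be continuous risks with Kendall's tau $\kappa$. Taking $Y(1)=B-s$, $Y(0)=-A$, and $\theta_0=(1+\kappa)/2$ in \eqref{eq:set} gives the best-possible lower bound on $\P(A+B>s)$ and upper bound on $\P(A+B\ge s)$. This settles, for sums and Kendall's tau, the problem studied by \citet{kaas2009}.
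\end{example}

\subsection{Bounds with covariates}
Let $X\in\R^d$ be a vector of covariates. Under strong ignorability and overlap, the conditional marginals $F_{1\mid X},F_{0\mid X}$ are identified and every conditional coupling is compatible with the data. Let $\theta(X)$ be the reversal rate among units with the same covariates.

\begin{theorem}\label{thm:covariates}
For any conditional marginals and $\bth\ge0$, among conditional couplings with $\E[\theta(X)]\le\bth$,
\[\min\,\P(Y(1)>Y(0))=\sup_{c>0}\frac{\E[\Gamma(c;F_{1\mid X},F_{0\mid X})]-\bth/2}{c}.\]
\end{theorem}

Reversals may be allocated across covariate values in any way, yet the bound still requires only a search over one window width.

\subsection{Bounds from the rank-OLS coefficient alone}
In a randomized experiment with continuous outcomes, the OLS coefficient of the normalized outcome rank on the treatment converges to $\rate(F_1,F_0)$ \citep[Theorem 3.1]{lei2024}. Often this is the only number a reader has. Let
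\[\Psi(p,\theta)=\tfrac12\min\{p^2+\theta,\;2p-p^2\}.\]

\begin{theorem}\label{thm:ols}
Under Assumption \ref{as:cont}, every coupling satisfies $\rate(F_1,F_0)\le\Psi(p,\theta)$. Hence, if the rank-ATE is $\beta\in[0,1/2]$ and $\theta\le\bth$, then
\begin{equation}\label{eq:ols}
p\ge\max\left\{\sqrt{(2\beta-\bth)_+},\;1-\sqrt{1-2\beta}\right\}.
\end{equation}
For every such $\beta$ and $\bth\ge0$, equality holds for some distribution with absolutely continuous marginals.
\end{theorem}

The second term in \eqref{eq:ols} is what the Makarov bound alone implies. The coefficient guarantees a strict majority of winners if and only if $\beta>\min\{1/8+\bth/2,\,3/8\}$. A rank-ATE of five percentile points guarantees that $31\%$ benefit under rank invariance, $22\%$ if $\kappa\ge0.9$, and only $5\%$ if $\kappa\ge0.8$.

\section{Rank-OLS with a general treatment}
Let $W$ be a randomly assigned real treatment with continuously distributed potential outcomes $Y(w)$. Let $h$ be nondecreasing with $0<\mathrm{Var}(h(W))<\infty$. For an independent copy $\td W$ of $W$, write
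\[b=(h(W)-h(\td W))I(W>\td W),\qquad \E_b[\,\cdot\,]=\E[b\,\cdot\,]/\E[b].\]
By \citet[Theorem 4.1]{lei2024}, the slope of the normalized outcome rank on $h(W)$ converges to $\E[b\,\rate(F_{Y(W)},F_{Y(\td W)})]/\E[b^2]$. We use the rescaled version
\[\rho=2\,\E_b\big[\rate(F_{Y(W)},F_{Y(\td W)})\big].\]
When $W$ is continuous and $h=F_W$, we have $\E[b]=1/6$ and $\E[b^2]=1/12$, so $\rho$ is the usual rank-rank slope. Let $p(w,\td w)$ and $\theta(w,\td w)$ be the share of winners and the reversal rate when the dose rises from $\td w$ to $w$. Set $p_b=\E_b[p(W,\td W)]$ and $\theta_b=\E_b[\theta(W,\td W)]$.

\begin{theorem}\label{thm:general}
In this setting,
\[p_b\ge\max\left\{\rho-\frac{\theta_b}{2},\;1-\sqrt{1-\rho}\right\}.\]
We have $p_b=\rho-\theta_b/2$ when $Y(w)=\xi+\lceil s(w)-\xi\rceil$, where $\xi$ is uniform on $(0,1)$ and $s$ is any nondecreasing function with values in $[0,1]$ or in the integers.
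\end{theorem}

\begin{example}\label{ex:mobility}
Consider the rank-rank slope with continuous $W$. An integer-valued $s$ whose level sets have probabilities $m_j$ gives $\theta_b=0$ and $p_b=\rho=1-\sum_jm_j^3$. Thus $p_b\ge\rho$ is sharp under rank invariance for every $\rho\in[0,1)$. The choice $s=\gamma F_W$ with $\gamma\in[0,1]$ gives $p_b=\gamma/2$ and $\rho=\gamma-0.3\gamma^2$.

Suppose parental income were randomized and the slope were $0.35$. Under rank invariance, a child would earn more with the higher parental income in at least $35\%$ of the weighted comparisons. Without restrictions on reversals, the best guarantee lies between $19.3\%$ and $19.9\%$.
\end{example}

\section{Other econometric methods}
We return to a binary treatment and continuous outcomes. Each method has a target population, and $F_1,F_0,\Delta,p,\theta$ now refer to that population. Theorems \ref{thm:lower} and \ref{thm:set} apply whenever its marginals are identified. This is the case for compliers \citep{imbens1997}, for the treated under changes-in-changes \citep{athey2006}, and at the cutoff of a sharp RDD. Here we interpret the coefficients obtained by applying each method directly to pooled ranks. \citet[Theorems 5.1, 5.4, and 5.6]{lei2024} shows that their limits have the form
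\begin{equation}\label{eq:naive}
\beta=\rate(F_1,H)-\rate(F_0,H)=\int\Delta\,dH
\end{equation}
for the reference distributions $H$ given below.

\subsection{Rank-2SLS}
Assume that a binary instrument is randomly assigned and satisfies exclusion, monotonicity, and relevance. The target population consists of the compliers, whose share is $\pi_{\mathrm c}>0$. The 2SLS limit $\beta_{\mathrm{2SLS}}$ is \eqref{eq:naive} with $H$ the distribution of the observed outcome.

\begin{theorem}\label{thm:2sls}
If the reversal rate among compliers is at most $\bth$, then
\[\beta_{\mathrm{2SLS}}\le\pi_{\mathrm c}\Psi(p,\bth)+(1-\pi_{\mathrm c})p.\]
For every $p\in[0,1]$, $\bth\ge0$, and $\pi_{\mathrm c}\in(0,1]$, equality holds in some such model.
\end{theorem}

The right-hand side is strictly increasing in $p$, so inverting it gives the sharp lower bound based on a nonnegative coefficient and the first stage. With unrestricted reversals, that bound is $p\ge(1-\sqrt{1-2\pi_{\mathrm c}\beta_{\mathrm{2SLS}}})/\pi_{\mathrm c}$.

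\subsection{Rank-DiD and rank-RDD}
For two-period DiD, assume rank parallel trends: without treatment, the rank-ATE that compares the two groups would be the same in both periods. The target population is the treated group after treatment, and $\beta_{\mathrm{DiD}}$ is \eqref{eq:naive} with $H$ the outcome distribution of the control group in that period. For a sharp RDD, assume that the conditional distributions of the potential outcomes are weakly continuous at the cutoff. The target population consists of the units at the cutoff, and $\beta_{\mathrm{RDD}}$ is \eqref{eq:naive} with $H$ the distribution of the observed outcome.

\begin{theorem}\label{thm:did}
In the respective settings, $p\ge\beta_{\mathrm{DiD}}$ and $p\ge\beta_{\mathrm{RDD}}$. For every $p\in[0,1]$, there are rank-invariant models in which the first inequality is an equality and the second is arbitrarily close to an equality.
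\end{theorem}

Thus a rank-DiD coefficient of ten percentile points means that at least ten percent of the treated benefit. This conclusion does not require the counterfactual distribution to be identified.

\section{Summary and discussions}
We have derived the identified set for the share who benefit given the marginals and Kendall's tau, and have translated the coefficients of regressions with ranks into statements about individuals. The reversal rate is not identified, so we suggest reporting the whole curve $\bth\mapsto L(\bth)$. Example \ref{ex:normal} shows that it is informative only if reversals are rare relative to the size of the rank-ATE.

Some questions remain. Our bounds on the distribution of treatment effects are sharp at each threshold, but we do not characterize the joint set across thresholds. We have no comparable formula for Spearman's rho, and we do not claim that Theorem \ref{thm:general} is sharp for every $(\rho,\theta_b)$.

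\subsection{Estimating the sensitivity curve}
Let $\hat L$ be \eqref{eq:L} evaluated at the empirical distribution functions of independent random samples of sizes $n_1$ and $n_0$ from $F_1$ and $F_0$.

\begin{theorem}\label{thm:estimation}
Let $\alpha\in(0,1)$ and $\eps=\sum_{w=0}^1\sqrt{\log(4/\alpha)/(2n_w)}$. For any $F_1,F_0$, with probability at least $1-\alpha$, simultaneously for all $\bth>0$,
\[L(\bth)\ge\hat L(\bth+2\eps)-\eps,\qquad|\hat L(\bth)-L(\bth)|\le\eps\,(1+2/\bth).\]
Conversely, if $n_1=n_0=n$ and $0<\bth\le1/16$, every estimator of $L(\bth)$ has worst-case mean absolute error at least $C\min\{1,1/(\bth\sqrt n)\}$, where $C>0$ is an absolute constant.
\end{theorem}

The first inequality is a finite-sample lower confidence band. The other statements show that the plug-in estimator has the optimal rate, and that uniformly consistent estimation is possible exactly when $\bth\sqrt n\to\infty$.

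\appendix
\section{Proofs}\label{app:proofs}
\subsection{Proofs for the window function}
We need three lemmas. The first attaches ranks to an arbitrary coupling.

\begin{lemma}\label{lem:ranks}
For any coupling, on an enlarged probability space there are $U,V$, each uniform on $(0,1)$, with $Y(0)=Q_0(U)$ and $Y(1)=Q_1(V)$ almost surely and $\E[(V-U)_+]\le\theta/2$.
\end{lemma}
\begin{proof}
Give each unit an independent uniform label $\xi$. Order the units lexicographically in two ways, by $(Y(0),Y(1),\xi)$ and by $(Y(1),Y(0),\xi)$. Ties have probability zero, and the two orders disagree on a pair exactly when its outcomes are strictly reversed. Given a unit, let $U$ and $V$ be the conditional probabilities that an independent copy precedes it in the first and second order.

The moment $\E[U^k]$ is the probability that a given unit comes last among $k+1$ independent units, which is $1/(k+1)$. So $U$ is uniform. For every $t$,
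\[\{U<F_0(t)\}\subset\{Y(0)\le t\}\subset\{U\le F_0(t)\},\]
hence $Y(0)=Q_0(U)$ almost surely. The same argument applies to $V$. Finally, $|V-U|$ is at most the conditional probability that the two orders disagree. Thus $\E|V-U|\le\theta$, and the claim follows from $\E[V-U]=0$.
\end{proof}

In particular, $\theta=0$ holds only for the comonotone coupling $U=V$.

Call a pair $(a_0,a_1)$ of nondecreasing $1$-Lipschitz functions on $[0,1]$ \emph{admissible} if $a_0(0)=a_1(0)=0$, $a_0(1)=a_1(1)$, $a_0\ge a_1$, and
\begin{equation}\label{eq:admissible}
a_0(F_0(t))-a_1(F_1(t))\ge F_0(t)-F_1(t)\quad\text{for all }t.
\end{equation}
For such a pair, write $m=a_0(1)$ and $J=\int_0^1(a_0-a_1)$. The function $a_w$ will record the cumulative mass of the units allowed to win, by their rank under treatment $w$.

\begin{lemma}\label{lem:coupling}
For every admissible pair there is a coupling with $p\le m$ and $\theta\le2J$.
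\end{lemma}
\begin{proof}
Let $\ell_w(x)=x-a_w(x)$, which is continuous and nondecreasing. Write $f^{-1}(y)=\min\{x\in[0,1]:f(x)\ge y\}$. Draw $\xi$ uniformly from $(0,1)$ and set
\[(U,V)=\begin{cases}(a_0^{-1}(\xi),\,a_1^{-1}(\xi)),&\xi\le m\quad\text{(first group)},\\ (\ell_0^{-1}(\xi-m),\,\ell_1^{-1}(\xi-m)),&\xi>m\quad\text{(second group)}.\end{cases}\]
Then $\P(U\le x)=a_0(x)+\ell_0(x)=x$, and likewise $V$ is uniform. Set $Y(0)=Q_0(U)$ and $Y(1)=Q_1(V)$.

In the second group, $Y(0)\le t$ implies $\xi-m\le\ell_0(F_0(t))\le\ell_1(F_1(t))$ by \eqref{eq:admissible}, and this implies $Y(1)\le t$. So the second group contains no winners, and $p\le m$.

For an independent copy $(\td U,\td V)$, let
\[A=\P(\td U>U,\td V<V\mid\xi),\qquad B=\P(\td U<U,\td V>V\mid\xi).\]
Then $V-U=A-B$, and $\theta\le2\E[A]$ because $Q_0$ and $Q_1$ are nondecreasing. No pair within a group is reversed. Since $a_0\ge a_1$, we have $V\ge U$ in the first group and $V\le U$ in the second. It follows that $B=0$ in the first group and $A=0$ in the second. Therefore
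\[\E[A]=\E[(V-U)I(\xi\le m)]=\int_0^m(a_1^{-1}-a_0^{-1})=\int_0^1(a_0-a_1)=J.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:construction}
For every $c>0$ there is an admissible pair with $cm+J=\Gamma(c)$.
\end{lemma}
\begin{proof}
Let $\mathcal I\subset[0,1]^2$ be the closure of $\{(F_1(t),F_0(t)):t\in\R\}$, so that
\[G(s,r)=\max_{(v,u)\in\mathcal I}(u\wedge r-v\vee s)_+.\]
The function $G$ is nonincreasing in $s$, nondecreasing in $r$, and $1$-Lipschitz in each. Let $g(z)=G(z,z+c)$ for $z\in\R$. Each map $z\mapsto u\wedge(z+c)-v\vee z$ has slopes in $\{-1,0,1\}$, so $g$ is $1$-Lipschitz. Also $0\le g\le c$, and $g$ vanishes outside $(-c,1)$. On $(-\infty,0)$, $g$ is nondecreasing and less than $c$. On $(1-c,\infty)$, it is nonincreasing and less than $c$.

\emph{Step 1: the construction.} Define, almost everywhere,
\begin{equation}\label{eq:densities}
a_0'(z+c)=g'(z)_++I(g(z)=c),\qquad a_1'(z)=g'(z)_-+I(g(z)=c),
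\end{equation}
and let $a_w(x)=\int_{-\infty}^xa_w'$. At a point of differentiability where $g=c$ we have $g'=0$, so both densities take values in $[0,1]$. By the preceding paragraph, they vanish outside $[0,1]$. Subtracting and integrating gives
\begin{equation}\label{eq:tight}
a_0(z+c)-a_1(z)=g(z)\quad\text{for all }z.
\end{equation}
Taking $z=1$ shows that $a_0(1)=a_1(1)=m$. Integrating \eqref{eq:tight} over $[-c,1]$ gives
\[\Gamma(c)=\int_0^{1+c}a_0-\int_0^1a_1=cm+J.\]

\emph{Step 2: narrower windows.} We claim that
\begin{equation}\label{eq:narrow}
a_0(r)-a_1(s)\ge G(s,r)\quad\text{whenever }r-c\le s\le r.
\end{equation}
Fix $r$ and let $k(s)=G(s,r)$. By \eqref{eq:tight}, equality holds at $s=r-c$. So it suffices to show that $a_1'(s)\le-k'(s)$ at each $s\in(r-c,r)$ where $g$ and $k$ are differentiable. On this interval we have $k'\le0$, $k\le g$, and $k(s)\le r-s$. Let $(v,u)\in\mathcal I$ attain the maximum that defines $g(s)$. There are three cases.
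\begin{itemize}
\item If $v>s$, then $g(s)<c$, and $g(s')\ge(u\wedge(s'+c)-v)_+\ge g(s)$ for $s'\in(s,v)$. So $g'(s)\ge0$ and $a_1'(s)=0\le-k'(s)$.
\item If $v\le s$ and $u\ge r$, then $k$ touches its upper bound $r-s$ at $s$. So $-k'(s)=1\ge a_1'(s)$.
\item If $v\le s$ and $u<r$, then $g(s)=(u-s)_+\le k(s)<c$. So $k$ touches its upper bound $g$ at $s$, which gives $g'(s)=k'(s)$ and $a_1'(s)=-k'(s)$.
\end{itemize}
This proves \eqref{eq:narrow}.

\emph{Step 3: admissibility.} Taking $s=r$ in \eqref{eq:narrow} gives $a_0\ge a_1$. It remains to show that $a_0(u)-a_1(v)\ge u-v$ for $(v,u)\in\mathcal I$. If $u<v$, this holds because $a_0\ge a_1$ and $a_1$ is $1$-Lipschitz. If $0\le u-v\le c$, it follows from \eqref{eq:narrow} and $G(v,u)=u-v$. If $u-v>c$, then $g=c$ on $[v,u-c]$, so $a_1'=1$ almost everywhere on that interval. By \eqref{eq:tight},
\[a_0(u)-a_1(v)=g(u-c)+a_1(u-c)-a_1(v)=u-v.\qedhere\]
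\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:duality}}]
Take any coupling, with $U,V$ as in Lemma \ref{lem:ranks}. Fix $z$ and $t$, and let $u=F_0(t)\wedge(z+c)$ and $v=F_1(t)\vee z$. If $u>v$, then both lie in $[0,1]$. On the event $\{U<u,V>v\}$ we have $Y(0)\le t<Y(1)$ almost surely. Hence
\[u-v\le\P(U<u,V>v)\le\P\big(Y(1)>Y(0),\;U-c<z<V\big).\]
The right-hand side is nonnegative and free of $t$, so it bounds $G(z,z+c)$. Integrating over $z$,
\[\Gamma(c)\le\E\big[I(Y(1)>Y(0))\,(V-U+c)_+\big]\le cp+\E[(V-U)_+]\le cp+\frac\theta2.\]
Lemmas \ref{lem:coupling} and \ref{lem:construction} give a coupling that satisfies the reverse inequality.
\end{proof}

\begin{proof}[\textbf{Proof of \eqref{eq:peak}}]
The case $D=0$ is trivial. For $0<c\le D$, let $[t_1,t_2]=\{t:\Delta(t)\ge c\}$. If $-c<z<F_1(t_1)$, the supremum defining $G(z,z+c)$ equals $\Delta(t)$ at $t=Q_0(z+c)$. Indeed, that interval lies in the window and ends at $z+c$, earlier intervals are no longer, and later intervals start no earlier. Symmetrically, if $F_1(t_2)<z<1$, the supremum equals $\Delta(Q_1(z))$. Between these ranges, an interval starting at $z$ covers the window. Hence
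\[\Gamma(c)=\int_{-\infty}^{t_1}\Delta\,dF_0+c\,(F_1(t_2)-F_1(t_1))+\int_{t_2}^\infty\Delta\,dF_1.\]
Now use $dF_0=dF_1+d\Delta$ and $\int_{-\infty}^{t_1}\Delta\,d\Delta=c^2/2$. For $c>D$, take $t_1=t_2$ to be a maximizer of $\Delta$. The middle range becomes $[F_0(t_1)-c,F_1(t_1)]$ and contributes $(c-D)D$. The outer ranges contribute $\rate(F_1,F_0)+D^2/2$ as before.
\end{proof}

\subsection{Proofs for the identified sets}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
By Theorem \ref{thm:duality}, $p\ge L(\bth)$ whenever $\theta\le\bth$. Applying this to the comonotone coupling shows that $L(\bth)\le1$.

The derivatives of admissible pairs form a closed, bounded, convex subset of $L^2([0,1])^2$, which is weakly compact. The map to $(m,J)$ is linear and continuous, so its image $K\subset\R^2$ is compact and convex. By Lemma \ref{lem:coupling}, it suffices to show that $K$ meets the quadrant $\{m\le L(\bth),\ J\le\bth/2\}$.

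If it does not, strict separation gives $\lambda_1,\lambda_2\ge0$ such that
\[\min_{(m,J)\in K}(\lambda_1m+\lambda_2J)>\lambda_1L(\bth)+\lambda_2\bth/2.\]
As $K$ is bounded, a small perturbation makes both coefficients positive. With $c=\lambda_1/\lambda_2$, Lemma \ref{lem:construction} then gives $\Gamma(c)>cL(\bth)+\bth/2$, which contradicts \eqref{eq:L}. The upper bound follows by exchanging the two treatments.
\end{proof}

The next lemma handles large reversal rates. The coupling it uses for the non-winners is the directional coupling studied by \citet{arnold2020} and \citet{nutz2022}. We prove the one property of it that we need.

\begin{lemma}\label{lem:reversed}
Suppose Assumption \ref{as:cont} holds and $q\in[0,1]$. Every coupling with $p\le q$ has $\theta\le1-2\Lambda(q)$. If $q\ge D$, there is a coupling with $\theta=1-2\Lambda(q)$ whose ranks satisfy $V=1-U$ on $\{U<q\}$ and which has no winners on $\{U>q\}$.
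\end{lemma}
\begin{proof}
Let $\nu_0$ and $\nu_1$ be the images of Lebesgue measure on $(q,1)$ and on $(0,1-q)$ under $Q_0$ and $Q_1$, respectively. Then $\Lambda(q)=(\nu_0\otimes\nu_1)\{y_0<\td y_1\}$. Let $N=\{(y_0,y_1):y_1\le y_0\}$. For $y,\td y\in N$, we have the disjoint decomposition
\begin{equation}\label{eq:decomp}
\{y_0<\td y_0,\ y_1<\td y_1\}=\{y_0<\td y_1\}\ \cup\ S,\qquad S=\{y_1<\td y_1\le y_0<\td y_0\}.
\end{equation}
Under Assumption \ref{as:cont}, $\P(Y(0)<\td Y(0),Y(1)<\td Y(1))=(1-\theta)/2$.

Suppose $p\le q$. Scale down the restriction of the coupling to $N$ to obtain a measure of mass $1-q$, with marginals $\mu_0,\mu_1$. For every $t$,
\[\mu_0(-\infty,t]\ge(F_0(t)-q)_+=\nu_0(-\infty,t],\qquad\mu_1(t,\infty)\ge(1-F_1(t)-q)_+=\nu_1(t,\infty).\]
By \eqref{eq:decomp}, $(1-\theta)/2\ge(\mu_0\otimes\mu_1)\{y_0<\td y_1\}\ge\Lambda(q)$.

Now let $q\ge D$. Then $Q_1(u-q)\le Q_0(u)$ for $u\in(q,1)$. So the set of measures on the closed set $N$ with marginals $\nu_0,\nu_1$ is nonempty, and it is weakly compact. Let $\mu$ minimize $\int\arctan(y_0)\arctan(y_1)\,d\mu$ over this set. If $(\mu\otimes\mu)(S)>0$, consider
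\[\mu'=\mu+\frac12\int_S\big(\delta_{(y_0,\td y_1)}+\delta_{(\td y_0,y_1)}-\delta_y-\delta_{\td y}\big)\,d(\mu\otimes\mu).\]
It is nonnegative because $\mu$ has mass at most one. It has the same marginals, is concentrated on $N$, and has a strictly smaller objective. This contradiction shows that $(\mu\otimes\mu)(S)=0$.

Complete $\mu$ to a coupling by adding the units $(Q_0(u),Q_1(1-u))$ for $u\in(0,q)$. They have the lowest control outcomes and the highest treated outcomes, in opposite orders. So almost every pair that involves one of them is reversed. By \eqref{eq:decomp}, $(1-\theta)/2=\Lambda(q)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:set}}]
Necessity of the lower bound follows from Theorem \ref{thm:lower} and Lemma \ref{lem:reversed}. Exchanging the treatments and replacing $q$ by $1-q$ preserves \eqref{eq:attainable} and $\theta$, and gives the upper bound.

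Suppose \eqref{eq:set} holds, and let $\mathcal C_q$ be the set of couplings that satisfy \eqref{eq:attainable}. This set is convex, and $\theta$ is a quadratic polynomial along each segment in it. By the intermediate value theorem, it suffices to find one member with $\theta\le\theta_0$ and one with $\theta\ge\theta_0$.

If the comonotone coupling lies in $\mathcal C_q$, it serves as the first. Otherwise, by the symmetry above, we may assume that its share of winners exceeds $q$. Then $L(\theta_0)\le q<L(0)$. By continuity, $L(\theta_1)=q$ for some $\theta_1\le\theta_0$. Theorem \ref{thm:lower} gives a coupling with $p=q$ and $\theta\le\theta_1$.

If the countermonotone coupling $V=1-U$ lies in $\mathcal C_q$, it serves as the second, since it has $\theta=1$. Otherwise, again by symmetry, we may assume that its share of winners exceeds $q$. Its winners form an initial segment in $U$, so $Q_1(1-u)>Q_0(u)$ for all $u<q$. Since $q\ge L(\theta_0)\ge D$, Lemma \ref{lem:reversed} gives a coupling with $p=q$ and $\theta=1-2\Lambda(q)\ge\theta_0$.

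It remains to prove the statement about closure. The attainable set is closed because $L$ and $\Lambda$ are continuous, and it contains the pairs generated by couplings without ties. Conversely, take a coupling with $\eta=\P(Y(1)=Y(0))>0$. The common outcome of the tied units has an atomless distribution, so it can be written as $Q(\xi)$ with $Q$ strictly increasing and $\xi$ uniform. Fix $\gamma\in(0,1)$. Divide $(0,1)$ into $k$ equal cells, and let $\sigma$ rotate each cell cyclically upward by $(1-\gamma)/k$. For the tied units, replace $Y(1)$ by $Q(\sigma(\xi))$.

This preserves the marginals, removes all ties, and raises the share of winners to $p+\gamma\eta$. A pair can change its reversal status only if one unit is a tied unit and the other's treated outcome lies in the interval spanned by the image of the first unit's cell under $Q$. These intervals are disjoint, so $\theta$ changes by at most $2/k$. Letting $k\to\infty$ and varying $\gamma$ approximates every $q$ in \eqref{eq:attainable}.
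\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:covariates}}]
Write $\bar\Gamma(c)=\E[\Gamma(c;F_{1\mid X},F_{0\mid X})]$. Applying Theorem \ref{thm:duality} conditionally gives $\bar\Gamma(c)\le cp+\E[\theta(X)]/2$, so the bound is valid.

For sharpness, consider jointly measurable densities $(a_0'(x,\cdot),a_1'(x,\cdot))$ that define an admissible pair for $(F_{1\mid x},F_{0\mid x})$ for almost every $x$. They form a bounded convex subset of $L^2(P_X\otimes\mathrm{Leb})^2$. It is closed, as one sees by passing to almost everywhere convergent subsequences, and hence weakly compact. So the set $K$ of values $(\E[m(X)],\E[J(X)])$ is compact and convex.

By right-continuity, the supremum in \eqref{eq:G} may be taken over rational $t$. Thus the densities \eqref{eq:densities} have jointly measurable versions, and for every $c$ the set $K$ contains a point with $cm+J=\bar\Gamma(c)$. The separation argument in the proof of Theorem \ref{thm:lower} now applies with $\bar\Gamma$ in place of $\Gamma$. The construction in Lemma \ref{lem:coupling} is measurable in $x$ and gives the required conditional coupling.
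\end{proof}

\subsection{Proofs for the regression coefficients}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:ols}}]
Let $E_1=\{Y(1)>\td Y(0)\}$ and $E_2=\{\td Y(1)>Y(0)\}$. Then
\[2\rate(F_1,F_0)=\P(E_1)+\P(E_2)-1\le\P(E_1\cap E_2).\]
On $E_1\cap E_2$, if the first unit is not a winner, then $\td Y(0)<Y(1)\le Y(0)<\td Y(1)$. In that case the second unit is a winner and the pair is reversed. By symmetry, either both units win, or exactly one wins and the pair is reversed. Hence
\[2\rate(F_1,F_0)\le p^2+\min\{\theta,2p(1-p)\}=2\Psi(p,\theta),\]
and solving for $p$ gives \eqref{eq:ols}.

For sharpness, fix $p\in[0,1]$ and choose $\ell\in[0,1-p]$ with $2p\ell=\min\{\bth,2p(1-p)\}$. With $U$ uniform, set
\begin{equation}\label{eq:extremal}
Y(0)=U+I(U>p)+pI(U>p+\ell),\qquad Y(1)=Y(0)+(1+p+\ell)I(U\le p).
\end{equation}
The winners have mass $p$ and overtake exactly the units with $U\in(p,p+\ell]$. So $\theta=2p\ell\le\bth$. Moreover, $\Delta(t)=t$ on $[0,p]$, $\Delta=p$ on $[p,1+p+\ell]$, and $\Delta=0$ above $1+2p+\ell$. By \eqref{eq:rate}, $\rate(F_1,F_0)=p^2/2+p\ell=\Psi(p,\bth)$. As $p$ runs over $[0,1]$, this value increases strictly and continuously from $0$ to $1/2$.
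\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:general}}]
A minimum is at most an average, so $2\Psi(p,\theta)\le p+\theta/2$. Apply Theorem \ref{thm:ols} to each pair of doses and take $\E_b$. This gives $\rho\le p_b+\theta_b/2$. Similarly, $2\Psi(p,\theta)\le2p-p^2$ and Jensen's inequality give $\rho\le2p_b-p_b^2$.

In the stated family, $Y(w)$ is the point of $[s(w),s(w)+1)$ that is congruent to $\xi$ modulo one, so it is uniform on that interval. Let $d=s(w)-s(\td w)\ge0$. If $d\le1$, raising the dose moves the bottom fraction $d$ of the units up by one and leaves the rest unchanged. Thus $p=d$, $\theta=2d(1-d)$, and $2\rate=2d-d^2$. If $d$ is a positive integer, then $p=2\rate=1$ and $\theta=0$. In both cases $2\rate=p+\theta/2$.

The values in Example \ref{ex:mobility} follow because, under $\E_b$, the pair $(F_W(W),F_W(\td W))$ has density $6(x-\td x)_+$ on $[0,1]^2$.
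\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2sls}}]
Let $\zeta$ be the probability that the instrument equals one. Then $H=\pi_{\mathrm c}(\zeta F_1+(1-\zeta)F_0)+(1-\pi_{\mathrm c})H'$, where $H'$ is the distribution of the observed outcome among non-compliers. By \eqref{eq:rate} and \eqref{eq:naive},
\[\beta_{\mathrm{2SLS}}=\pi_{\mathrm c}\,\rate(F_1,F_0)+(1-\pi_{\mathrm c})\int\Delta\,dH'.\]
The inequality follows from Theorem \ref{thm:ols} and $\Delta\le p$. For equality, give the compliers the outcomes \eqref{eq:extremal}. Give all other units a zero effect and outcomes uniform on $[p,1+p]$, where $\Delta=p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:did}}]
Both inequalities follow from \eqref{eq:naive} and $\Delta\le p$. For sharpness, use \eqref{eq:extremal} with $\ell=0$, which is rank invariant, in the target population.

For DiD, let the control group's outcomes be uniform on $[p,1+p]$, and let every untreated outcome be constant over time. Rank parallel trends holds and $\beta_{\mathrm{DiD}}=p$. For RDD, use \eqref{eq:extremal} conditionally on each value of the running variable in a neighborhood of the cutoff with probability $\eta$. Elsewhere, let both potential outcomes be equal and uniform on $[p,1+p]$. Since $\Delta\ge0$, we get $\beta_{\mathrm{RDD}}\ge(1-\eta)p$, and $\eta$ can be arbitrarily small.
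\end{proof}

\subsection{Proof for estimation}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:estimation}}]
The inequality $\P(\|\hat F_w-F_w\|_\infty>x)\le2e^{-2n_wx^2}$ \citep{massart1990} shows that the two uniform errors sum to at most $\eps$ with probability at least $1-\alpha$. On this event, \eqref{eq:stability} and \eqref{eq:L} give
\[L(\bth)\ge\hat L(\bth+2\eps)-\eps,\qquad\hat L(\bth)\ge L(\bth+2\eps)-\eps.\]
A convex nonincreasing function from $[0,\infty)$ to $[0,1]$ falls by at most $2\eps/\bth$ between $\bth$ and $\bth+2\eps$. Applying this to $L$ and $\hat L$ gives the error bound.

For the converse, let $F_0(t)=t$ and $F_1(t)=t-d\min\{t,1-t\}$ on $[0,1]$, with $4\bth\le d\le8\bth\le1/2$. By \eqref{eq:peak}, $\Gamma(c)=c-c^2(1/d-1/2)$ for $c\le d/2$. The point $c^*=\{\bth/(2/d-1)\}^{1/2}$ is less than $d/2$ and satisfies $\Gamma(c^*)-c^*\Gamma'(c^*)=\bth/2$. By concavity of $\Gamma$,
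\[L(\bth)=\Gamma'(c^*)=1-\sqrt{\bth(2/d-1)}.\]
The derivative of this expression in $d$ is at least $\bth/d^2\ge1/(64\bth)$. Compare $d=4\bth$ with $d'=d+\min\{4\bth,n^{-1/2}\}$. The two values of $L(\bth)$ differ by at least $\min\{1,1/(\bth\sqrt n)\}/64$. The $\chi^2$ divergence between the two treated distributions is $(d'-d)^2/(1-d^2)\le2/n$, so the Kullback--Leibler divergence between the two laws of the data is at most $2$. Le Cam's two-point inequality completes the proof.
\end{proof}

\end{document}
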